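\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib,algorithm,algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ms}{\mathcal{S}}
\newcommand{\mt}{\mathcal{T}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\op}{o_{\PP}(1)}
\newcommand{\tHT}{\hat\tau_{\mathrm{HT}}}
\newcommand{\tor}{\hat\tau_{\mathrm{oracle}}}
\newcommand{\ttw}{\hat\tau_{\mathrm{twin}}}
\newcommand{\tsub}{\hat\tau_{\mathrm{sub}}}
\newcommand{\tgs}{\hat\tau_{\mathrm{GSW}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Twin cross-fitting for unbiased machine-learning-assisted covariate adjustment under arbitrary designs}
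\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Conditional cross-fitting gives covariate-adjusted estimators of the average treatment effect that are exactly unbiased and, for a stable learner, equivalent to an oracle. It needs a split of the experiment into conditionally independent parts, and no such split is known for rerandomization or the Gram--Schmidt walk. We remove this requirement. We draw a second assignment from the design and train on the units where the two assignments agree. The resulting estimator is unbiased for every design and every learner. Its mean distance to the oracle is of order at most $\{(1+\kappa)/N\}^{1/2}$ times the error of the learner, where $\kappa$ is the relative entropy of the design from a Bernoulli or stratified design. For rerandomization, $\kappa$ is minus the logarithm of the acceptance probability. For the Gram--Schmidt walk with $d$ arbitrary covariates, we prove that $\kappa=O(d\log N)$. No estimator improves the worst-case dependence on $\kappa$, so stability alone does not suffice for all designs. We give a condition on the design under which it does suffice, and show that this condition is necessary for estimators trained on random subsamples with bounded weights. Stability alone also suffices for the Gram--Schmidt walk when $d$ is bounded or the leverage scores are polynomially small.
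\end{abstract}

\section{Introduction}

Covariate adjustment can make the Horvitz--Thompson estimator of the average treatment effect (ATE) much more precise \citep{Lin}. When the prediction functions are fitted on the experimental data, however, the adjusted estimator is biased. Cross-fitting removes the bias for independent observations \citep{Wager,Chernozhukov}. In design-based inference the outcomes are fixed and the assignments may be dependent, so the usual argument does not apply.

\citet{Lu} solved this problem for Bernoulli, completely randomized and stratified experiments. They split the units into two folds whose assignments are independent given the split. They prove that the cross-fitted estimator is then unbiased (their Theorem 1). Under a conditional variance bound, they also prove that it is asymptotically equivalent to an oracle estimator whenever the learner is stable (their Theorem 2). They leave open the treatment of rerandomization \citep{Morgan}, of the Gram--Schmidt walk \citep{Harshaw}, and of interference. The natural goal is a theorem that covers all designs. This paper makes three contributions towards it.

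First, unbiasedness needs no assumption on the dependence in the design. We draw an independent copy of the assignment, called a twin, and train on the units where the two agree. Only a sampler for the design and the marginal treatment probabilities are used. For designs that treat the two arms symmetrically, one twin supplies two folds on which the estimator of \citet{Lu} can be run unchanged. We also show that every unbiased estimator has a twin representation.

Second, we prove a finite-sample oracle inequality for every design, in which the design enters only through a relative entropy $\kappa$. It covers rerandomization with any acceptance rule and the Gram--Schmidt walk with any covariates, and it extends to interference. A matching lower bound holds for all estimators. In particular, the oracle theorem is false for general designs. There is a pairwise independent design with a learner that converges at the parametric rate on every training set, and yet no estimator is equivalent to the oracle.

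Third, we study when stability suffices without a rate. For estimators trained on random subsamples, we identify the best limiting distance to the oracle as a leakage coefficient of the design. For the Gram--Schmidt walk, we obtain oracle equivalence in mean square from a single fit, under a weak condition on the leverage scores.

Section~\ref{sec:frame} sets up the problem, and Section~\ref{sec:twin} defines the estimator. Section~\ref{sec:oracle} gives the oracle inequality and the lower bound. Section~\ref{sec:alone} treats stability without a rate, and Section~\ref{sec:ci} gives confidence intervals. Section~\ref{sec:end} lists what remains open. All proofs are in the Supplementary Material.

\medskip
\noindent\textbf{Related literature}: Unbiased adjustment for Bernoulli or completely randomized experiments is also studied by \citet{Wu}, \citet{Su} and \citet{Abadie}. \citet{Spiess} characterized the unbiased estimators in these experiments as sample-splitting procedures. Theorem~\ref{thm:complete} is a counterpart for all designs. Under rerandomization, \citet{LiDing} analyze linear adjustment and \citet{WangLi} analyze machine learning in a super-population model. Both analyses are asymptotic.

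Two earlier methods give unbiasedness under broad classes of dependent designs. \citet{Sande} average over training subsamples in survey sampling and give conditions for consistency. \citet{LiZhao} fit the predictions sequentially and obtain martingale inference, even for learners that do not converge. Both methods divide by conditional selection probabilities, which are hard to compute under rerandomization and can vanish during the Gram--Schmidt walk. The estimators in Section~\ref{sec:alone} adapt their ideas, and our contribution there is the comparison with the oracle. Under interference, \citet{Yu} treat Bernoulli randomization of units or clusters, and leave complete randomization and rerandomization open.

The fact behind our construction, that an antisymmetric function of an exchangeable pair has mean zero, is the starting point of \citet{Stein}. In design-based inference, exchangeable pairs have been used to bound biases \citep{Song} and to estimate variances \citep{Park}.

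\medskip
\noindent\textbf{Notation}: We write $[N]=\{1,\dots,N\}$ and use $I(\cdot)$ for indicators. The symbol $\|\cdot\|$ is the Euclidean norm of a vector or the operator norm of a matrix, and $\|v\|_N=N^{-1/2}\|v\|$. A function $f$ of the covariates is identified with the vector $(f(x_i))_{i=1}^N$. Relative entropy is denoted by $\KL$ and uses natural logarithms.

\section{Design-based inference framework}\label{sec:frame}

Unit $i\in[N]$ has fixed covariates $x_i\in\mathbb R^d$ and fixed potential outcomes $Y_i(0)$ and $Y_i(1)$. The assignment $Z\in\{0,1\}^N$ is drawn from a design $\PP_Z$, and we observe $Y_i=Y_i(Z_i)$. The target is $\bar\tau=N^{-1}\sum_i\{Y_i(1)-Y_i(0)\}$. Our only standing assumption is that the probabilities $p_i=\PP(Z_i=1)$ are known and lie in $(0,1)$. This is what is needed to form
\[
\tHT=\frac1N\sum_{i=1}^N\Big\{\frac{Z_iY_i}{p_i}-\frac{(1-Z_i)Y_i}{1-p_i}\Big\}.
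\]

\begin{example}[Canonical designs]
A design is \emph{canonical} if the $Z_i$ are independent, or if it runs independent completely randomized experiments in strata of arbitrary sizes. All designs treated by \citet{Lu} are canonical.
\end{example}

\begin{example}[Rerandomization]\label{ex:rr}
Take a canonical design $\QQ$ and any set $\mathcal A\subseteq\{0,1\}^N$ with $p_{\mathrm a}=\QQ(\mathcal A)>0$. The design is $\PP_Z=\QQ(\cdot\mid\mathcal A)$.
\end{example}

\begin{example}[Gram--Schmidt walk (GSW)]\label{ex:gsw}
Fix $\phi\in(0,1)$. Let $\tilde X$ be the matrix with rows $\tilde x_i=\{(1-\phi)/\phi\}^{1/2}x_i/\max_k\|x_k\|$. Draw a uniform permutation $\pi$ of $[N]$ and start at $w=0\in\mathbb R^N$. Unit $i$ is \emph{alive} if $|w_i|<1$ and \emph{frozen} otherwise. The \emph{pivot} $j$ is the first alive unit in the order $\pi$. At each step, let $u$ minimize $\|u\|^2+\|\tilde X^\top u\|^2$ subject to $u_j=1$ and $u_i=0$ for frozen $i$. Let $[-\delta^-,\delta^+]=\{\delta:w+\delta u\in[-1,1]^N\}$, and move to $w+\delta u$, where $\delta\in\{-\delta^-,\delta^+\}$ is drawn with mean zero. When all units are frozen, set $Z=(1+w)/2$. This is the design of \citet{Harshaw}, based on \citet{Bansal}. It has $p_i=1/2$.
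\end{example}

For prediction functions $f=(f_0,f_1)$, define $m(f)\in\mathbb R^N$ by $m_i(f)=f_1(x_i)/p_i+f_0(x_i)/(1-p_i)$. Fix a nonrandom pair $f^*$, which may depend on all the potential outcomes, and put $m^*=m(f^*)$. With $p=(p_i)_{i=1}^N$, the oracle-adjusted estimator of \citet{Lu} is
\[
\tor=\tHT-N^{-1}\ip{Z-p}{m^*}.
\]

A \emph{learner} maps the covariates and the training data $(i,Z_i,Y_i)_{i\in\ms}$ to a pair $\hat f$, for every $\ms\subseteq[N]$. We write $\hat m(\ms)=m(\hat f)$. Any random seed of the learner is treated as fixed. The learner is \emph{stable} on a random training set if $\|\hat f_z-f_z^*\|_N=\op$ for $z=0,1$. When the $p_i$ are bounded away from $0$ and $1$, this implies $\|\hat m(\ms)-m^*\|_N=\op$.

\section{Unbiased estimator via twin cross-fitting}\label{sec:twin}

Algorithm~\ref{alg} replaces the centering $p$ in $\tor$ by simulated assignments. These twins are never administered, so they can be drawn after the experiment has ended.

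\begin{algorithm}[h]
\caption{Twin cross-fitting}\label{alg}
\begin{algorithmic}[1]
\State Draw twins $(Z^{(1)},\dots,Z^{(B)})$ independently of $Z$, each with marginal law $\PP_Z$.
\State For each $b$, train the learner on $\ms_b=\{i:Z_i=Z_i^{(b)}\}$.
\State Return $\displaystyle \ttw=\tHT-\frac1{NB}\sum_{b=1}^B\ip{Z-Z^{(b)}}{\hat m(\ms_b)}$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:unbiased}
For every design, every learner and every $B\ge1$, we have $\E(\ttw)=\bar\tau$.
\end{theorem}

Theorem~\ref{thm:unbiased} dispenses with both parts of Assumption 1 of \citet{Lu}, conditional independence and conditional positivity. The vector $Z-Z^{(b)}$ vanishes on $\ms_b$, so each fit is evaluated only outside its training set. Moreover, $\PP(i\in\ms_b,Z_i=z)=\PP(Z_i=z)^2$, which gives explicit weights for empirical risk minimization.

\subsection{Sample splitting for symmetric designs}

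A design is \emph{symmetric} if $1-Z$ has the same law as $Z$. The GSW is symmetric, and so is Mahalanobis rerandomization with arms of equal size. For such a design we draw one copy $Z'$ and use the \emph{antithetic} twins $Z^{(1)}=Z'$ and $Z^{(2)}=1-Z'$. Then $\ms_1$ and $\ms_2$ partition $[N]$.

\begin{proposition}\label{prop:sym}
Take a symmetric design and antithetic twins. For $q=1,2$ and $i\in\ms_q$, we have $\PP(Z_i=1\mid\ms_1,\ms_2,Z_{\ms_{3-q}})=1/2$. Moreover,
\[
\ttw=\tHT-\frac1N\sum_{q=1}^2\sum_{i\in\ms_q}\Big(Z_i-\frac12\Big)\hat m_i(\ms_{3-q}).
\]
\end{proposition}

This is exactly the two-fold estimator of \citet{Lu}, computed on new folds. The folds need not be conditionally independent. They do preserve the treatment probabilities, which is the optimality criterion in Theorem 3 of that paper.

\subsection{Representation of unbiased estimators}

The proof of Theorem~\ref{thm:unbiased} also allows $\hat m$ to depend on the unordered pair $\{Z,Z^{(b)}\}$. With this freedom, the construction produces all unbiased estimators.

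\begin{theorem}\label{thm:complete}
Fix any design, and let $Z'$ be an independent copy of $Z$. A function $\hat\theta$ of the observed data is unbiased for $\bar\tau$ for all real potential outcomes if and only if
\[
\hat\theta=\tHT-N^{-1}\E\{\ip{Z-Z'}{\hat m}\mid Z\}
\]
for some vector $\hat m$ that depends only on $\{Z,Z'\}$ and on the outcomes $Y_i$ with $Z_i=Z_i'$.
\end{theorem}

\section{Asymptotic property of $\ttw$}\label{sec:oracle}

\subsection{An oracle inequality for every design}

Fix any canonical design $\QQ$. It is used only in the analysis. Define
\[
\kappa=\KL(\PP_Z\,\|\,\QQ),\qquad \eta^2=\E\|\hat m(\ms_1)-m^*\|_N^2 .
\]
We have $\ttw-\tor=R_0-R_1$, where the simulation error $R_0$ and the learning error $R_1$ are
\[
R_0=\frac1{NB}\sum_{b=1}^B\ip{Z^{(b)}-p}{m^*},\qquad
R_1=\frac1{NB}\sum_{b=1}^B\ip{Z-Z^{(b)}}{\hat m(\ms_b)-m^*}.
\]

\begin{theorem}\label{thm:oracle}
The following hold for every design, learner and $f^*$.
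\begin{itemize}
\item[(i)] We have $N^{1/2}\E|R_1|\le(3+16\kappa)^{1/2}\eta$. If $B$ is fixed and $(1+\kappa)^{1/2}\|\hat m(\ms_1)-m^*\|_N=\op$, then $N^{1/2}R_1=\op$.
\item[(ii)] If $\PP_Z$ is a rerandomization of $\QQ$, then $N\E R_1^2\le(3+16\kappa)\eta^2+3\eta_\QQ^2$. Here $\eta_\QQ^2$ is the mean of $\|\hat m(\ms_1)-m^*\|_N^2$ when $Z$ and its twin are drawn from $\QQ$.
\item[(iii)] Antithetic twins give $R_0=0$. Independent twins give $N\E R_0^2\le(3+16\kappa)\|m^*\|_N^2/(2B)$.
\end{itemize}
\end{theorem}

The analyst can make $R_0$ as small as desired by increasing $B$. It remains to bound $\kappa$.

\begin{proposition}\label{prop:kappa}
For a canonical design we may take $\kappa=0$. In Example~\ref{ex:rr}, $\kappa=\log(1/p_{\mathrm a})$. For the GSW with arbitrary covariates, and with $\QQ$ uniform on $\{0,1\}^N$,
\[
\kappa\le\frac1\phi\log\det(I_d+\tilde X^\top\tilde X)\le\frac d\phi\log\Big\{1+\frac{(1-\phi)N}{\phi d}\Big\}.
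\]
\end{proposition}

Suppose that the twins are antithetic, or independent and sufficiently many. Then $N^{1/2}\E|\ttw-\tor|\to0$ in each of the following cases:
\begin{itemize}
\item canonical designs, and rerandomization with $p_{\mathrm a}$ bounded below, if $\eta\to0$;
\item rerandomization with $p_{\mathrm a}\to0$, if $\eta^2\log(1/p_{\mathrm a})\to0$;
\item the GSW with fixed $\phi$, if $\eta^2d\log N\to0$.
\end{itemize}
We need no condition on the acceptance rule, the covariates or the moments of the outcomes. Nor do we need the conditional variance bound in Assumption 2 of \citet{Lu}.

\begin{remark}
Stability can be checked under the canonical design. Under rerandomization, the law of $(Z,Z^{(1)})$ has density at most $p_{\mathrm a}^{-2}$ with respect to $\QQ\otimes\QQ$, so $\eta\le\eta_\QQ/p_{\mathrm a}$. For a general design, suppose that $\exp\{\|\hat m(\ms_1)-m^*\|_N^2/r^2\}$ has mean at most $2$ under $\QQ\otimes\QQ$. Then $\eta^2\le r^2(2\kappa+\log2)$ by inequality \eqref{eq:dv} below.
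\end{remark}

\subsection{Optimality of the oracle inequality}

One might hope that the factor $(1+\kappa)^{1/2}$ can be removed, at least when $\|\Cov(Z)\|$ is bounded. It cannot be removed by any estimator.

\begin{theorem}\label{thm:lower}
Let $L\ge4$ be a power of two, let $N\ge L$, and let $x_i=i$. There exist a symmetric rerandomization design with pairwise independent assignments and $\kappa\le L$, a learner, and a finite family $\mathcal Y$ of potential outcome tables with $\|Y(z)\|_N\le2$, for which the following hold. Take $f^*_z(x_i)=Y_i(z)$, so that $\tor=\bar\tau$.
\begin{itemize}
\item[(i)] For every table in $\mathcal Y$, every assignment, and every training set containing $n\ge1$ of the first $L$ units, we have $\|\hat f_z-f_z^*\|_N\le3n^{-1/2}$. Also $\eta\le8L^{-1/2}$ for every table in $\mathcal Y$.
\item[(ii)] Every estimator $\hat\theta$, possibly biased or randomized, satisfies $\max_{\mathcal Y}N^{1/2}\E|\hat\theta-\tor|\ge7/8$.
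\end{itemize}
\end{theorem}

The lower bound in (ii) is at least $L^{1/2}\eta/10$. Hence Theorem~\ref{thm:oracle}(i) is minimax optimal, up to an absolute constant, over designs with $\kappa\le L$. Taking $L=N$ shows that even a parametric learning rate does not give oracle equivalence for all designs. The learner in the proof is artificial. Its role is to show that a theorem about all stable learners must restrict the design.

\subsection{Interference}

Now let $Y_i=Y_i(e_i(Z))$, where the known exposure $e_i(Z)$ depends only on the assignments in a neighborhood $\mathcal N_i$. Suppose that each neighborhood has at most $D$ units, and that each unit lies in at most $D$ neighborhoods. Label two exposure levels $0$ and $1$, and define $\bar\tau$ as before. Put $g_{iz}(Z)=I\{e_i(Z)=z\}$ and assume $p_{iz}=\E g_{iz}(Z)>0$. With sums over $i\in[N]$ and $z\in\{0,1\}$, set
\begin{align*}
\tHT&=\frac1N\sum_{i,z}(2z-1)g_{iz}(Z)\frac{Y_i}{p_{iz}},\\
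\tor&=\tHT-\frac1N\sum_{i,z}(2z-1)\{g_{iz}(Z)-p_{iz}\}\frac{f_z^*(x_i)}{p_{iz}},\\
\ttw&=\tHT-\frac1{NB}\sum_{b=1}^B\sum_{i,z}(2z-1)\{g_{iz}(Z)-g_{iz}(Z^{(b)})\}\frac{\hat f^{(b)}_z(x_i)}{p_{iz}} .
\end{align*}
Here $\hat f^{(b)}$ is trained on the exposures and outcomes of the units with $\mathcal N_i\subseteq\ms_b$.

\begin{proposition}\label{prop:int}
For every design and learner, $\E(\ttw)=\bar\tau$. If all $p_{iz}\ge c$ and the twins are independent, then
\[
N^{1/2}\E|\ttw-\tor|\le\frac{D(3+16\kappa)^{1/2}}{c}\sum_{z=0}^1\Big\{\big(\E\|\hat f_z^{(1)}-f_z^*\|_N^2\big)^{1/2}+\frac{\|f_z^*\|_N}{(2B)^{1/2}}\Big\}.
\]
\end{proposition}

For exposure contrasts, this covers the designs left open by \citet{Yu}. The training fraction typically decays exponentially in the neighborhood size, so the bound is most useful for sparse networks.

\section{Oracle equivalence under stability alone}\label{sec:alone}

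\subsection{General designs}

A design with large $\kappa$ can still allow oracle equivalence without a learning rate. Let $\pi$ be a uniform permutation independent of $Z$, and define
\[
\mt_t=\{\pi(1),\dots,\pi(t)\},\qquad p^{(t)}=\E(Z\mid\mt_t,Z_{\mt_t}),\qquad\rho(t)=\|\Cov(p^{(t)})\| .
\]
The \emph{leakage} $\rho(t)$ is nondecreasing in $t$. It measures how much $t$ randomly chosen assignments reveal about a linear statistic of $Z$, and it is a linear version of sparse reconstruction in the sense of \citet{Galicza}. For $1\le n\le N/2$, define
\[
\tsub=\tHT-\frac1{Nn}\sum_{t=n}^{2n-1}\E\{\ip{Z-p^{(t)}}{\hat m(\mt_t)}\mid Z\},\qquad
\bar\eta_n^2=\frac1n\sum_{t=n}^{2n-1}\E\|\hat m(\mt_t)-m^*\|_N^2 .
\]

More generally, let $t$ be a possibly random size independent of $(Z,\pi)$. Let $W\in\mathbb R^N$ be a function of $(Z,\mt_t)$ with $\E(W\mid\mt_t,Z_{\mt_t})=0$. We call
\[
\hat\tau_W=\tHT-N^{-1}\E\{\ip W{\hat m(\mt_t)}\mid Z\}
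\]
a \emph{subsample estimator}. It is unbiased for every learner. The estimator $\tsub$ is the case $W=Z-p^{(t)}$ with $t$ uniform on $\{n,\dots,2n-1\}$, and it has $\Cov(W)\preceq\Cov(Z)$.

\begin{theorem}\label{thm:leak}
The following hold for every design.
\begin{itemize}
\item[(i)] For every learner and $f^*$,
\[
\{N\E(\tsub-\tor)^2\}^{1/2}\le\rho(2n)^{1/2}\|m^*\|_N+\{N/(4n)\}^{1/2}\bar\eta_n .
\]
\item[(ii)] For each $n$, there is an $m^*$ with $\|m^*\|_N=1$ that has the following property. For every integer $k\ge1$ and every subsample estimator with $t\ge kn$, the perfect learner $\hat m\equiv m^*$ gives
\[
\{N\E(\hat\tau_W-\tor)^2\}^{1/2}\ge\rho(n)^{1/2}-\{\|\Cov(W)\|/k\}^{1/2}.
\]
\end{itemize}
\end{theorem}

The learning term in (i) carries no design-dependent factor. This comes from averaging over both the training set and its size.

To compare the two parts, take a sequence of designs with $\|\Cov(Z)\|=O(1)$, and let
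\[
\rho_0=\lim_{\epsilon\downarrow0}\limsup_{N\to\infty}\rho(\lfloor\epsilon N\rfloor).
\]
Suppose that $\|m^*\|_N\le1$ and that $\bar\eta_{\lfloor\epsilon N\rfloor}\to0$ for each fixed small $\epsilon>0$. By (i), $\limsup_N N\E(\tsub-\tor)^2$ exceeds $\rho_0$ by arbitrarily little when $n=\lfloor\epsilon N\rfloor$ and $\epsilon$ is small. By (ii) with $k\to\infty$, no subsample estimator with a fixed training fraction and $\|\Cov(W)\|=O(1)$ has a worst-case limit superior below $\rho_0$. Within this class, therefore, the oracle can be approached if and only if $\rho_0=0$.

\begin{proposition}\label{prop:neg}
Suppose that $\sum_iZ_i$ is constant, and that distinct assignments are nonpositively correlated conditional on the assignments of any set of units. Then $\rho(t)\le t/(N-t)$, so $\rho_0=0$.
\end{proposition}

The hypothesis holds for strongly Rayleigh designs of fixed size \citep{Borcea}, such as determinantal designs with a projection kernel.

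\subsection{The Gram--Schmidt walk}

The vector $p^{(t)}$ can be expensive to compute. For the GSW, the recorded path of the walk gives a substitute. In this subsection $\pi$ is the pivot order of Example~\ref{ex:gsw}, and again $\mt_t=\{\pi(1),\dots,\pi(t)\}$. Let $w^{[t]}$ be the position of the walk at the first time that all of $\mt_t$ is frozen. Define
\[
\tgs=\tHT-\frac1N\Big\langle Z-\frac{1+w^{[t]}}2,\ \hat m(\mt_t)\Big\rangle,\qquad h_i=\tilde x_i^\top(I_d+\tilde X^\top\tilde X)^{-1}\tilde x_i .
\]

\begin{theorem}\label{thm:gsw}
The estimator $\tgs$ is unbiased. For each $\beta\ge1$ there is a constant $C$, depending only on $\beta$ and $\phi$, such that for all covariates and all $1\le t\le N/2$,
\[
N\E(\tgs-\tor)^2\le C\,\frac tN\Big(1+\sum_{i=1}^Nh_i^\beta\Big)\|m^*\|_N^2+\frac1{4\phi}\E\|\hat m(\mt_t)-m^*\|_N^2 .
\]
\end{theorem}

The sum of leverage scores is at most $d$. Hence $\sum_ih_i^\beta=O(1)$ for some $\beta$ whenever $d$ is bounded, and also in any dimension if $\max_ih_i\le N^{-c}$ for some fixed $c>0$. Suppose that one of these holds, that $\|m^*\|_N=O(1)$, and that the last term tends to zero at every fixed training fraction. Then $N\E(\tgs-\tor)^2\to0$ if $t/N\to0$ slowly enough.

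\section{Variance estimation and confidence interval}\label{sec:ci}

Let $\hat\tau$ be any of our estimators in the setting without interference, and let $\hat f$ be one of its fits. Put $\varepsilon_i=Y_i-f^*_{Z_i}(x_i)$ and $\hat\varepsilon_i=Y_i-\hat f_{Z_i}(x_i)$. Consider a variance estimator $\hat V(v)=N^{-2}v^\top\Omega(Z)v$, where $\Omega(Z)$ is positive semidefinite and $\|\Omega(Z)\|=O_\PP(1)$.

\begin{theorem}\label{thm:ci}
Suppose that $N^{1/2}(\hat\tau-\tor)=\op$ and that $\hat f$ is stable. Suppose also that $N^{1/2}(\tor-\bar\tau)$ converges in law to a continuous random variable $\zeta$. Finally, suppose that for some $\sigma>0$ and $z_\alpha>0$, we have $N\hat V(\varepsilon)\ge\sigma^2-\op$ and $\PP(|\zeta|\le z_\alpha\sigma)\ge1-\alpha$. Then $\hat\tau\pm z_\alpha\hat V(\hat\varepsilon)^{1/2}$ has asymptotic coverage at least $1-\alpha$.
\end{theorem}

The last two hypotheses concern only the oracle, which is a Horvitz--Thompson estimator for the fixed residuals $\varepsilon_i(z)=Y_i(z)-f_z^*(x_i)$ plus a constant. We allow a nonnormal limit because one arises under Mahalanobis rerandomization \citep{LDR}.

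For the GSW, take $\hat V(v)=4\|v\|^2/(\phi N^2)$. Lemma~\ref{lem:cov} below gives
\[
N\Var(\tor)\le\phi^{-1}\|\varepsilon(0)+\varepsilon(1)\|_N^2\le N\E\hat V(\varepsilon).
\]
Since $\hat V(\varepsilon)$ is affine in $Z$, the same lemma gives $\Var\{N\hat V(\varepsilon)\}=O(N^{-1})$ when the residuals have bounded fourth moments. So the normal quantile is valid whenever $N\Var(\tor)$ has a positive limit and the standardized oracle is asymptotically normal. \citet{Harshaw} and \citet{Chatterjee} give conditions for this normality.

\section{Conclusion}\label{sec:end}

Exactly unbiased adjustment with an arbitrary learner is possible under every design. Oracle equivalence is not, and twin cross-fitting attains the optimal worst-case dependence on the relative entropy of the design.

Two questions remain open. For the GSW with many large leverage scores, we do not know whether stability suffices without a rate. Also, the converse in Theorem~\ref{thm:leak} concerns subsample estimators only. We have not characterized the designs for which some unbiased estimator of any form attains the oracle.

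\newpage
\appendix
\centerline{\Large\bf SUPPLEMENTARY MATERIAL}
\bigskip

Section~\ref{app:lem} collects lemmas on twins and on the Gram--Schmidt walk. Section~\ref{app:proofs} proves the results in the order in which they were stated.

\section{Useful lemmas}\label{app:lem}

We use three standard inequalities. The first is the entropy inequality
\begin{equation}\label{eq:dv}
\E_\mu F\le\KL(\mu\,\|\,\nu)+\log\E_\nu e^F .
\end{equation}
The second is the Hoeffding--Azuma inequality. Suppose $X$ is a sum of martingale differences that lie in predictable intervals of lengths at most $c_s$, with $c_s$ nonrandom. Then $\E e^{\lambda X}\le\exp(\lambda^2\sum_s c_s^2/8)$ and $\PP(|X|\ge1)\le2\exp(-2/\sum_s c_s^2)$. The third is McDiarmid's inequality. It gives the same bounds for a centered function of independent variables that changes by at most $c_s$ when variable $s$ is changed.

\subsection{Conditional second moments for twins}

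\begin{lemma}\label{lem:twin}
Let $Z,Z'$ be independent with law $\PP_Z$, and let $G=Z+Z'$. For each $i$, let $g_i(Z)\in[0,1]$ depend only on $Z_{\mathcal N_i}$. Suppose that each $\mathcal N_i$ has at most $D$ units and that each unit lies in at most $D$ of these sets. Let $K(G)$ be the relative entropy between the conditional laws of $(Z,Z')$ given $G$ under $\PP_Z\otimes\PP_Z$ and under $\QQ\otimes\QQ$. Then $\E K(G)\le2\kappa$. Moreover, for every vector $a=a(G)$, the variable $X=\sum_ia_i\{g_i(Z)-g_i(Z')\}$ satisfies
\[
\E(X^2\mid G)\le D^2\{3+8K(G)\}\|a\|^2,\qquad \E|X|\le D(3+16\kappa)^{1/2}(\E\|a\|^2)^{1/2}.
\]
\end{lemma}

\begin{proof}
We may assume $\kappa<\infty$. The chain rule gives $\E K(G)\le\KL(\PP_Z\otimes\PP_Z\,\|\,\QQ\otimes\QQ)=2\kappa$.

Work under $\QQ\otimes\QQ$ and condition on a value of $G$ with $a\ne0$. The pair is determined by the signs $Z_i-Z_i'$ on the set $\{i:G_i=1\}$. If $\QQ$ has independent coordinates, these signs are independent and uniform. If $\QQ$ is stratified, they are uniform subject to summing to zero in each stratum. In that case we can generate them by pairing these units uniformly at random within strata, and then orienting the pairs by independent fair coins. We condition on the pairing as well.

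In both cases $X$ is a function of independent uniform signs attached to disjoint blocks $J$ of one or two units. Reversing all the signs swaps $Z$ and $Z'$, so $X$ is centered. Put $\bar a_j=\sum_{i:j\in\mathcal N_i}|a_i|$. By the Cauchy--Schwarz inequality, $\|\bar a\|^2\le D^2\|a\|^2=:A$. Reversing the sign of $J$ changes $X$ by at most $c_J=2\sum_{j\in J}\bar a_j$, and $\sum_Jc_J^2\le8A$. McDiarmid's inequality, averaged over the pairing, gives $\E_{\QQ\otimes\QQ}(e^{\lambda X}\mid G)\le e^{\lambda^2A}$. With an independent standard normal variable $\gamma$,
\[
\E_{\QQ\otimes\QQ}\big(e^{X^2/(8A)}\mid G\big)=\E_{\QQ\otimes\QQ}\big(e^{\gamma X/(2\sqrt A)}\mid G\big)\le\E e^{\gamma^2/4}=\sqrt2 .
\]
Inequality \eqref{eq:dv} now gives $\E(X^2\mid G)\le8A\{K(G)+\log\sqrt2\}\le A\{3+8K(G)\}$. The bound on $\E|X|$ follows from the conditional Jensen and Cauchy--Schwarz inequalities.
\end{proof}

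\subsection{The Gram--Schmidt walk}

Step $s$ of the walk has alive set $A_s$, pivot $j_s$ and direction $u_s$, all determined by $\pi$ and the earlier steps. It moves to $w_s=w_{s-1}+\delta_su_s$. Each step freezes a unit, so $(w_s)$ is a martingale with at most $N$ steps. We call its final value $w_\infty$. Since $u_{s,j_s}=1$, we have $\delta^++\delta^-\le2$, and the conditional variance of $\delta_s$ is $\delta^+\delta^-\le1$. A \emph{phase} is a maximal run of steps with the same pivot.

For $A\subseteq[N]$, put $M(A)=I_d+\sum_{i\in A}\tilde x_i\tilde x_i^\top$ and $H^A=\tilde X_AM(A)^{-1}\tilde X_A^\top$. Then $0\preceq H^A\preceq I$ and $(I+\tilde X_A\tilde X_A^\top)^{-1}=I-H^A$. So the direction $u$ for alive set $A$ and pivot $j$ satisfies
\begin{equation}\label{eq:dir}
u_A=\frac{(I-H^A)\mathbf e_j}{1-H^A_{jj}},\qquad
\|u\|^2+\|\tilde X^\top u\|^2=\frac1{1-H^A_{jj}}=\frac{\det M(A)}{\det M(A\setminus j)}\le\frac1\phi ,
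\end{equation}
where $\mathbf e_j$ is a coordinate vector. The inequality holds because $\mathbf e_j$ is feasible.

The next two lemmas hold for any fixed $\pi$ and any starting point $w_0\in[-1,1]^N$. They therefore also apply conditionally after a stopping time. Lemma~\ref{lem:cov} is due to \citet{Harshaw}. We include a proof because we need arbitrary starting points.

\begin{lemma}\label{lem:phase}
Let $g_s\ge0$ be predictable and nondecreasing within each phase. Then
\[
\E\sum_s\delta_s^2g_s\le\E\sum_{s\text{ last in its phase}}g_s .
\]
\end{lemma}

\begin{proof}
Put $d_r=g_r$ if step $r$ starts a phase, and $d_r=g_r-g_{r-1}$ otherwise. Then $d_r\ge0$ is predictable. We have $\sum_s\delta_s^2g_s=\sum_rd_rV_r$, where $V_r$ is the sum of $\delta_s^2$ over the steps $s\ge r$ in the phase of $r$. This is the remaining quadratic variation of the pivot coordinate, which ends at $\pm1$. Its conditional mean before step $r$ is therefore $1-w_{r-1,j_r}^2\le1$. Hence the left side is at most $\E\sum_rd_r$, which equals the right side.
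\end{proof}

\begin{lemma}\label{lem:cov}
For every fixed $v\in\mathbb R^N$, we have $\E\ip{w_\infty-w_0}v^2\le\|v\|^2/\phi$.
\end{lemma}

\begin{proof}
In $\mathbb R^{N+d}$, put $b_i=(\mathbf e_i,\tilde x_i)$ and $y=(v,0)$. Then $\|b_i\|^2\le1/\phi$. Let $\Pi(A)$ be the projection onto the orthogonal complement of $\{b_i:i\in A\}$. By the definition of $u_s$, we have $\sum_iu_{s,i}b_i=\Pi(A_s\setminus j_s)b_{j_s}$. If $A$ is the alive set at the start of the phase, then $\Pi(A)b_{j_s}=0$. Hence
\[
\ip{u_s}v^2=\ip{b_{j_s}}{\{\Pi(A_s\setminus j_s)-\Pi(A)\}y}^2\le g_s/\phi,\qquad g_s=\|\Pi(A_s\setminus j_s)y\|^2-\|\Pi(A)y\|^2 .
\]
The alive sets shrink, so $g_s$ is nondecreasing within a phase. If $s$ ends a phase, then $A_{s+1}\subseteq A_s\setminus j_s$. The values of $g_s$ at the ends of phases thus sum to at most $\|y\|^2$. Apply Lemma~\ref{lem:phase} to $\E\ip{w_\infty-w_0}v^2=\E\sum_s\delta_s^2\ip{u_s}v^2$.
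\end{proof}

The last lemma compares the walk with one in which only pivots are frozen. \citet{Chatterjee} use such a comparison for their central limit theorem.

\begin{lemma}\label{lem:early}
Let $w_0=0$ and let $\pi$ be uniform. For $\beta\ge1$, $1\le t\le N/2$ and fixed $v$,
\[
\E\ip{w^{[t]}}v^2\le C_{\beta,\phi}\,\frac tN\Big(1+\sum_ih_i^\beta\Big)\|v\|^2 .
\]
\end{lemma}

\begin{proof}
\textbf{Step I: reduction.} Let $\bar A_s=\{\pi(s),\dots,\pi(N)\}$, and let $\bar u_s$ be the direction for alive set $\bar A_s$ and pivot $\pi(s)$. Let $\nu$ be the first step that freezes a unit other than its pivot, with $\nu=\infty$ if there is none. For $s\le\nu$ we have $u_s=\bar u_s$. If $\nu>t$, then $w^{[t]}=w_t$. If $\nu\le t$, then the stopping time defining $w^{[t]}$ is at least $\nu$. By orthogonality of martingale increments, and Lemma~\ref{lem:cov} applied after step $\nu$,
\begin{equation}\label{eq:split}
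\E\ip{w^{[t]}}v^2\le\sum_{s\le t}\E\ip{\bar u_s}v^2+\PP(\nu\le t)\|v\|^2/\phi .
\end{equation}
Given $\bar A_s$, the unit $\pi(s)$ is uniform on this set, whose size is at least $N/2$. By \eqref{eq:dir}, each term of the sum is at most $2\|v\|^2/(\phi^2N)$. It remains to bound $\PP(\nu\le t)$.

\textbf{Step II: growth of the leverage scores.} Fix a unit $k$. Put $h_{k,s}=H^{\bar A_s}_{kk}$ for $s\le\pi^{-1}(k)$, and keep this sequence constant afterwards. Thus $h_{k,1}=h_k$. For $s<\pi^{-1}(k)$, write $H=H^{\bar A_s}$ and $j=\pi(s)$. The Sherman--Morrison formula and \eqref{eq:dir} give
\begin{equation}\label{eq:sm}
h_{k,s+1}-h_{k,s}=\frac{H_{kj}^2}{1-H_{jj}}\ge\phi\,\bar u_{s,k}^2 .
\end{equation}
Since $H_{kj}^2\le H_{kk}H_{jj}$, we also have $h_{k,s+1}\le h_{k,s}/\phi$. Therefore
\[
h_{k,s+1}^\beta-h_{k,s}^\beta\le\beta\phi^{-\beta}h_{k,s}^{\beta-1}H_{kj}^2 .
\]
Average over $\pi(s)$ given $\pi(1),\dots,\pi(s-1)$, using $\sum_jH_{kj}^2\le H_{kk}$. For $s\le t$ this gives $\E h_{k,s+1}^\beta\le(1+2\beta\phi^{-\beta}/N)\E h_{k,s}^\beta$. Since $(a-b)^\beta\le a^\beta-b^\beta$ for $a\ge b\ge0$, we obtain
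\begin{equation}\label{eq:lev}
\E(h_{k,t+1}-h_k)^\beta\le\{\exp(2\beta\phi^{-\beta}t/N)-1\}h_k^\beta .
\end{equation}

\textbf{Step III: freezing of other units.} Suppose that $\nu\le t$ and that step $\nu$ freezes a unit $k$ other than the pivot. Then the sum of $\delta_s\bar u_{s,k}$ over $s\le\min\{t,\nu,\pi^{-1}(k)-1\}$ equals $\pm1$. Given $\pi$, this sum is a martingale whose increments lie in intervals of length at most $2|\bar u_{s,k}|$. Put $V_k=(h_{k,t+1}-h_k)/\phi$, which is a function of $\pi$. By \eqref{eq:sm} and the Hoeffding--Azuma inequality, the event has conditional probability at most $2\exp\{-1/(2V_k)\}\le2(\beta V_k)^\beta$. A union bound and \eqref{eq:lev} give
\[
\PP(\nu\le t)\le2(\beta/\phi)^\beta\{\exp(2\beta\phi^{-\beta}t/N)-1\}\sum_kh_k^\beta .
\]
The factor in braces is at most a constant times $t/N$. Substituting into \eqref{eq:split} completes the proof.
\end{proof}

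\section{Proofs}\label{app:proofs}

\subsection{Proof of Theorem~\ref{thm:unbiased} and Proposition~\ref{prop:sym}}

The vector $G_b=Z+Z^{(b)}$ determines $\ms_b$ and $Z_{\ms_b}$, and hence the training data. Swapping $Z$ and $Z^{(b)}$ preserves their joint law and $G_b$, and it reverses the sign of $Z-Z^{(b)}$. Thus $\E(Z-Z^{(b)}\mid G_b)=0$. Each correction term in $\ttw$ therefore has mean zero, and $\E(\ttw)=\E(\tHT)=\bar\tau$.

For $i\notin\ms_b$ we have $Z_i-Z_i^{(b)}=2Z_i-1$. With antithetic twins, $G_{3-q}$ carries the same information as $(\ms_1,\ms_2,Z_{\ms_{3-q}})$, and the complement of $\ms_{3-q}$ is $\ms_q$. Both claims of Proposition~\ref{prop:sym} follow. \qed

\subsection{Proof of Theorem~\ref{thm:complete}}

Sufficiency follows from the same swap. For necessity, regard the potential outcomes as a table $y$ indexed by the cells $[N]\times\{0,1\}$. An assignment $z$ in the support reveals the cells $O(z)=\{(i,z_i):i\in[N]\}$. Let $F_z(y)$ be the value of $N(\tHT-\hat\theta)$ under $z$. It depends only on $y_{O(z)}$, and $\E F_Z(y)=0$ for all $y$.

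Let $y^U$ be the table with the entries outside $U$ replaced by zero. For a set $T$ of cells, put
\[
F_{z,T}(y)=\sum_{U\subseteq T}(-1)^{|T\setminus U|}F_z(y^U).
\]
This function depends only on $y_T$, vanishes unless $T\subseteq O(z)$, and satisfies $\E F_{Z,T}=0$. M\"obius inversion gives $F_z=\sum_TF_{z,T}$. With $P_T=\PP\{T\subseteq O(Z)\}$, define
\[
\Gamma(z,z')=\sum_{T\subseteq O(z)\cap O(z')}\frac{F_{z,T}-F_{z',T}}{P_T}.
\]
Then $\Gamma$ is antisymmetric and involves only outcomes revealed by both assignments. Moreover,
\[
\E\Gamma(z,Z')=\sum_{T\subseteq O(z)}\big(F_{z,T}-P_T^{-1}\E F_{Z',T}\big)=F_z .
\]
Take $\hat m=\Gamma(z,z')(z-z')/\|z-z'\|^2$ for $z\ne z'$, and $\hat m=0$ for $z=z'$. This vector is symmetric in $(z,z')$, and $\ip{z-z'}{\hat m}=\Gamma(z,z')$. \qed

\subsection{Proof of Theorem~\ref{thm:oracle}}

Apply Lemma~\ref{lem:twin} with $Z'=Z^{(1)}$, $g_i(Z)=Z_i$, $D=1$ and $a=\hat m(\ms_1)-m^*$. The variable $NR_1$ is an average of $B$ terms, each distributed as $X$.

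(i) The first claim is the bound on $\E|X|$. For the second, $K(G)=O_\PP(1+\kappa)$ by Markov's inequality. Hence $\E(X^2/N\mid G)=\op$, and the conditional Chebyshev inequality gives $N^{-1/2}X=\op$.

(ii) Let $r(G)=p_{\mathrm a}^{-2}(\QQ\otimes\QQ)(\mathcal A\times\mathcal A\mid G)$. This is the density of the law of $G$ under $\PP_Z\otimes\PP_Z$ with respect to its law under $\QQ\otimes\QQ$. Conditioning a law on an event of probability $\omega$ gives relative entropy $\log(1/\omega)$. Thus $\kappa=\log(1/p_{\mathrm a})$ and $K(G)=2\kappa+\log\{1/r(G)\}$. Since $r\log(1/r)\le1/e$,
\[
N\E R_1^2\le\E X^2/N\le(3+16\kappa)\eta^2+8\,\E_{\QQ\otimes\QQ}\{\|a\|_N^2\,r\log(1/r)\}\le(3+16\kappa)\eta^2+3\eta_\QQ^2 .
\]

(iii) Antithetic twins average to $p$. For independent twins, $N\E R_0^2=\E\ip{Z-Z'}{m^*}^2/(2NB)$. Apply Lemma~\ref{lem:twin} with the constant vector $a=m^*$. \qed

\subsection{Proof of Proposition~\ref{prop:kappa}}

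Only the GSW remains. By convexity of relative entropy, we may fix $\pi$. Put $w^{[0]}=0$. The history of the walk up to $w^{[t-1]}$ determines $Z_{\pi(1)},\dots,Z_{\pi(t-1)}$. Given this history, $Z_{\pi(t)}$ is Bernoulli with mean $(1+w^{[t-1]}_{\pi(t)})/2$. The relative entropy of a Bernoulli law with mean $(1+x)/2$ from a fair coin is at most the $\chi^2$ divergence, which is $x^2$. The chain rule and convexity give
\[
\kappa\le\sum_{t=1}^N\E\big(w^{[t-1]}_{\pi(t)}\big)^2=\E\sum_s\delta_s^2(\|u_s\|^2-1).
\]
The equality holds because $w^{[t-1]}_{\pi(t)}$ is the sum of the martingale increments of coordinate $\pi(t)$ over the steps in which it is not the pivot.

Put $g_s=\|u_s\|^2+\|\tilde X^\top u_s\|^2-1\ge\|u_s\|^2-1$. Within a phase the feasible set for $u_s$ shrinks, so $g_s$ is nondecreasing. By \eqref{eq:dir},
\[
g_s\le(1+g_s)\log(1+g_s)\le\frac1\phi\log\frac{\det M(A_s)}{\det M(A_s\setminus j_s)}.
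\]
If $s$ ends a phase, then $A_{s+1}\subseteq A_s\setminus j_s$. So the logarithms at the ends of phases sum to at most $\log\det M([N])$. Lemma~\ref{lem:phase} gives the first bound. The second follows from the inequality of arithmetic and geometric means, since $\operatorname{tr}(\tilde X^\top\tilde X)\le N(1-\phi)/\phi$. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}

\textbf{Step I: the design.} Let $r_1,\dots,r_L\in\{\pm1\}^L$ be the rows of a Hadamard matrix, and put $s_i=2Z_i-1$. Draw independent fair assignments, and accept if $(s_1,\dots,s_L)\in\{\pm r_1,\dots,\pm r_L\}$. Then $p_{\mathrm a}=2L/2^L$, so $\kappa\le L$. The design is symmetric. Its assignments are pairwise independent because the columns of the matrix are orthogonal.

\textbf{Step II: the outcomes.} We use the two-share form of secret sharing. Tables are indexed by $a,b\in\{\pm1\}^L$ and $\omega\in\{\pm1\}$. Put $\theta_k=a_kb_k$ and $\lambda=N^{1/2}/L$. For $i,k\le L$, let $c_{ik}(z)=a_k$ if $r_{ki}=2z-1$, and $c_{ik}(z)=b_k$ otherwise. For $i\le L$, define
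\[
\gamma_i(z)=\sum_{k=1}^L2^{-k-2}I\{c_{ik}(z)=1\},\qquad
Y_i(z)=\lambda\Big\{\sum_{k=1}^L\theta_kr_{ki}+\omega(2z-1)+\gamma_i(z)\Big\}.
\]
Set $Y_i(z)=0$ for $i>L$, and extend each $r_k$ by zeros. We have $0\le\gamma_i(z)<1/4$, and $\|\lambda\sum_{k\in U}\theta_kr_k\|_N^2=|U|/L$ for every $U\subseteq[L]$. Hence $\|Y(z)\|_N\le1+\frac54L^{-1/2}\le2$ and
\begin{equation}\label{eq:tau}
|N^{1/2}\bar\tau-2\omega|\le1/4 .
\end{equation}

\textbf{Step III: the learner.} For a training unit $i\le L$, the fractional part of $Y_i/\lambda$ reveals $c_{ik}(Z_i)$ for all $k$. Let $U$ be the set of $k$ for which $s_ir_{ki}$ is constant over $i\in\ms\cap[L]$. For $k\notin U$, the training data reveal both $a_k$ and $b_k$. The learner returns $\hat f_0=\hat f_1=\lambda\sum_{k\notin U}\theta_kr_k$. On data that cannot arise from $\mathcal Y$, it returns zero.

With $n=|\ms\cap[L]|$, Parseval's identity gives
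\[
|U|\,n^2\le\sum_{k=1}^L\Big(\sum_{i\in\ms\cap[L]}s_ir_{ki}\Big)^2=Ln .
\]
For $n\ge1$ it follows that $\|\hat f_z-f_z^*\|_N\le n^{-1/2}+\frac54L^{-1/2}\le3n^{-1/2}$.

Since $m(f)=2(f_0+f_1)$, we also have $\|\hat m-m^*\|_N\le(4|U|^{1/2}+1)L^{-1/2}$. For a twin, $n=0$ with probability $1/(2L)$, and otherwise $n\ge L/2$. So $\E|U|\le5/2$ and $\eta\le8L^{-1/2}$. This proves (i).

\textbf{Step IV: the lower bound.} Give $(a,b,\omega)$ the uniform prior. Fix an assignment with $s_i=\sigma r_{Ki}$ for $i\le L$, where $\sigma\in\{\pm1\}$ and $K\in[L]$. The observed outcomes of these units are
\[
Y_i=\lambda\Big\{\sum_{k\ne K}\theta_kr_{ki}+(\theta_K+\sigma\omega)r_{Ki}+\gamma_i(Z_i)\Big\}.
\]
One of $a_K$ and $b_K$ appears in none of the $\gamma_i(Z_i)$. It is $b_K$ if $\sigma=1$, and $a_K$ if $\sigma=-1$.

Half of the tables satisfy $\theta_K+\sigma\omega=0$. On this half, reversing both $\omega$ and the unseen share is an involution that leaves the data unchanged. By \eqref{eq:tau}, it changes $N^{1/2}\bar\tau$ by at least $7/2$. So for any value of the estimator, $N^{1/2}|\hat\theta-\bar\tau|$ averages at least $7/4$ over each such pair. The Bayes risk is thus at least $7/8$, which proves (ii). \qed

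\subsection{Proof of Proposition~\ref{prop:int}}

The fit $\hat f^{(b)}$ is a function of $Z+Z^{(b)}$. Swapping $Z$ and $Z^{(b)}$ reverses the sign of the $b$th correction term, which proves unbiasedness. For each $z$, split the contribution to $\ttw-\tor$ into a learning error and a simulation error, as in Section~\ref{sec:oracle}. For the learning error, apply Lemma~\ref{lem:twin} with $g_i=g_{iz}$ and $a_i=\{\hat f_z^{(b)}(x_i)-f_z^*(x_i)\}/p_{iz}$. The simulation error is centered and has variance $\E X^2/(2N^2B)$, where $X$ is the variable in Lemma~\ref{lem:twin} with $a_i=f_z^*(x_i)/p_{iz}$. Summing the four resulting bounds gives the claim. \qed

\subsection{Proof of Theorem~\ref{thm:leak}}

(i) With $\xi_t=\hat m(\mt_t)-m^*$, we have
\[
\tsub-\tor=\frac1{Nn}\sum_{t=n}^{2n-1}\E\big\{\ip{p^{(t)}-p}{m^*}\mid Z\big\}-\frac1{Nn}\sum_{t=n}^{2n-1}\E\big\{\ip{Z-p^{(t)}}{\xi_t}\mid Z\big\}.
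\]
The sequence $p^{(t)}$ is a martingale for $\mathcal F_t=\sigma(\pi,Z_{\mt_t})$, so $\rho$ is nondecreasing. The first term thus has $L^2$ norm at most $N^{-1/2}\rho(2n)^{1/2}\|m^*\|_N$.

For the second term, we estimate each inner product from the next unit alone, as in the ordered estimator of \citet{Raj}. Put
\[
\Delta_t=(N-t)\big(Z_{\pi(t+1)}-p^{(t)}_{\pi(t+1)}\big)\,\xi_{t,\pi(t+1)}.
\]
Given $(Z,\mt_t)$, the unit $\pi(t+1)$ is uniform outside $\mt_t$, and $Z-p^{(t)}$ vanishes on $\mt_t$. Hence $\E(\Delta_t\mid Z)=\E\{\ip{Z-p^{(t)}}{\xi_t}\mid Z\}$. On the other hand, $\Delta_t$ is $\mathcal F_{t+1}$-measurable and $\E(\Delta_t\mid\mathcal F_t)=0$. So the $\Delta_t$ are orthogonal, and
\[
\E\Delta_t^2\le\frac{(N-t)^2}4\,\E\xi_{t,\pi(t+1)}^2\le\frac{N^2}4\,\E\|\xi_t\|_N^2 .
\]
Conditional expectation is a contraction in $L^2$. The second term therefore has norm at most $\bar\eta_n/(2n^{1/2})$, which proves (i).

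(ii) We may assume $\rho(n)>0$. Let $v$ be a unit leading eigenvector of $\Cov(p^{(n)})$, and put $m^*=N^{1/2}v$. Then
\[
N^{1/2}(\hat\tau_W-\tor)=\ip{Z-p}v-\E(\ip Wv\mid Z)=:R .
\]
Let $\varphi(\mt_n,Z_{\mt_n})=\ip{p^{(n)}-p}v$ and $\psi=\E(\varphi\mid Z)$. We have $\E(\psi\ip{Z-p}v)=\E\varphi^2=\rho(n)$ and $\E\psi^2\le\rho(n)$.

We may generate $\mt_t$ as follows. Draw independent uniform $n$-subsets $U_1,\dots,U_k$, independently of $(Z,t)$, and enlarge their union uniformly at random to size $t$. By symmetry the result is uniform given $t$. Put $\bar\varphi=k^{-1}\sum_l\varphi(U_l,Z_{U_l})$. Given $Z$, its terms are independent with mean $\psi$, so $\E(\bar\varphi-\psi)^2\le\rho(n)/k$.

The sets are jointly independent of $Z$, so $\E(W\mid\mt_t,Z_{\mt_t},U_1,\dots,U_k)=0$. Since $\bar\varphi$ is a function of these conditioning variables, $\E(\bar\varphi\ip Wv)=0$. Therefore
\[
\{\rho(n)\E R^2\}^{1/2}\ge\E(\psi R)=\rho(n)-\E\{(\psi-\bar\varphi)\ip Wv\}\ge\rho(n)-\{\rho(n)\|\Cov(W)\|/k\}^{1/2}.
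\]
Dividing by $\rho(n)^{1/2}$ proves (ii). \qed

\subsection{Proof of Proposition~\ref{prop:neg}}

We use the covariance computation for coordinate-by-coordinate localization; see \citet{ChenEldan}. Let $\Sigma=\Cov(Z\mid\mt_s,Z_{\mt_s})$. Let $\Lambda$ be its diagonal part, with pseudo-inverse $\Lambda^+$. The rows of $\Sigma$ sum to zero and its off-diagonal entries are nonpositive. Diagonal dominance gives $\Sigma\preceq2\Lambda\preceq I/2$.

Revealing a nondegenerate $Z_i$ changes the conditional mean of $Z$ by $\Sigma\mathbf e_i(Z_i-p_i^{(s)})/\Sigma_{ii}$. So the conditional covariance of $p^{(s+1)}-p^{(s)}$ is
\[
\frac{\Sigma\Lambda^+\Sigma}{N-s}\preceq\frac{2\Sigma}{N-s}\preceq\frac I{N-s}.
\]
Summing over $s<t$ gives the claim. \qed

\subsection{Proof of Theorem~\ref{thm:gsw}}

The fit $\hat m(\mt_t)$ is determined by $\pi$ and the walk up to $w^{[t]}$. Given this history, $Z-(1+w^{[t]})/2=(w_\infty-w^{[t]})/2$ has mean zero. Hence $\tgs$ is unbiased, and the two terms on the right of
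\[
2N(\tgs-\tor)=\ip{w^{[t]}}{m^*}-\ip{w_\infty-w^{[t]}}{\hat m(\mt_t)-m^*}
\]
are orthogonal. Lemma~\ref{lem:early} bounds the second moment of the first. Lemma~\ref{lem:cov}, applied conditionally on the history, bounds that of the second by $\E\|\hat m(\mt_t)-m^*\|^2/\phi$. Dividing by $4N$ gives the claim. \qed

\subsection{Proof of Theorem~\ref{thm:ci}}

The map $v\mapsto\{N\hat V(v)\}^{1/2}$ is a seminorm bounded by $\|\Omega(Z)\|^{1/2}\|v\|_N$. Also $\|\hat\varepsilon-\varepsilon\|_N\le\sum_z\|\hat f_z-f_z^*\|_N=\op$. Hence $\{N\hat V(\hat\varepsilon)\}^{1/2}\ge\sigma-\op$. By Slutsky's theorem, $N^{1/2}(\hat\tau-\bar\tau)$ converges in law to $\zeta$. So for every $\epsilon>0$, the limit inferior of the coverage is at least $\PP\{|\zeta|\le z_\alpha(\sigma-\epsilon)\}$. Let $\epsilon\downarrow0$ and use the continuity of the law of $\zeta$. \qed

\end{document}
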